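\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\crk}{cr}

\theoremstyle{plain}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{fact}[equation]{Fact}
\newtheorem{thmalph}{Theorem}
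\renewcommand{\thethmalph}{\Alph{thmalph}}
\newtheorem{coralph}[thmalph]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\title[Differential symmetry breaking operators]{Differential symmetry breaking operators for $(GL(n+1,\R),GL(n,\R))$ at arbitrary parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study differential symmetry breaking operators (DSBOs) between principal series representations of $GL(n+1,\R)$ and $GL(n,\R)$, for every $n$, all parameters, and each of the $n+1$ standard embeddings $\iota_p$. We classify the parameters for which a non-zero DSBO exists, and we identify the dimension of the space of DSBOs with the rank of the Chow group of an explicit affine variety. This dimension is at most $\binom np$, and we determine when the bound is attained. For $p=0,1,n-1,n$ the dimension is given by an elementary rule. The classification was previously available for $n=2$ and for generic parameters.
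\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $(G,G')=(GL(n+1,\R),GL(n,\R))$. For $0\le p\le n$, let $\iota_p\colon G'\hookrightarrow G$ be the embedding that omits the $(p+1)$-st row and column, and put $G'_p:=\iota_p(G')$. For $(\xi,\lambda)\in(\Z/2\Z)^{n+1}\times\C^{n+1}$, let $I(\xi,\lambda)$ be the representation of $G$ obtained by unnormalized induction from the character $\prod_m\operatorname{sgn}(t_{mm})^{\xi_m}|t_{mm}|^{\lambda_m}$ of the upper triangular matrices. Define $J(\eta,\nu)$ for $G'$ in the same way. A $G'_p$-intertwining differential operator $I(\xi,\lambda)\to J(\eta,\nu)$ is called a \emph{differential symmetry breaking operator} (DSBO) \cite{KP}. We abbreviate the space of these operators as
\[
\Diff_p:=\Diff_{G'_p}(I(\xi,\lambda),J(\eta,\nu)).
\]

\begin{problem}\label{prob}
Decide when $\Diff_p\neq\{0\}$, and find its dimension.
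\end{problem}

For $n=2$, the answer is given by Ditlevsen--Labriet \cite{DL} and by Ditlevsen, Kubo and P\'erez-Vald\'es \cite[Thms.\ 6.7 and 9.7]{DKP}. The dimension is at most one for $p=0,2$ and at most two for $p=1$. Here we treat all $n$ and $p$, with no assumption on the parameters.

\subsection{Classification of DSBOs}\label{sec:sorted}

Put $N:=n+1$. For $1\le m\le n$, write $\bar m:=m$ if $m\le p$ and $\bar m:=m+1$ otherwise. Equivariance under the diagonal subgroup of $G'$ shows that $\Diff_p=\{0\}$ unless
\begin{equation}\label{eq:parity}
\nu_m-\lambda_{\bar m}\in\Z\quad\text{and}\quad
\nu_m-\lambda_{\bar m}\equiv\xi_{\bar m}+\eta_m \bmod 2\qquad(1\le m\le n).
\end{equation}
Assume \eqref{eq:parity}, and define $x,y\in\C^N$ by
\begin{equation}\label{eq:xy}
x_m:=\tfrac n2+1-m-\lambda_m,\qquad
y_{\bar m}:=\tfrac{n+1}2-m-\nu_m,\qquad
y_{p+1}:=x_{p+1}+L+\tfrac12 .
\end{equation}
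Here $L$ is an integer so large that $x_{p+1}+L$ has greater real part than every $x_m$ and $y_{\bar m}$. We call $y_{p+1}$ the \emph{large entry}.

Two indices $l,m$ are in the same \emph{class}, written $l\sim m$, if $x_l-x_m\in\Z$. Since $y_m-x_m\in\frac12+\Z$, the entries of $x$ and $y$ in one class differ by real numbers and can be compared. All inequalities between entries are understood within a class.

We now \emph{sort} the pair $(x,y)$ by repeating the following step, in any order, for as long as possible.
\begin{quote}
Choose consecutive members $m<m'$ of a class, both $\le p$ or both $>p$, with $x_m>x_{m'}$. Exchange $x_m$ and $x_{m'}$, and put $y_m,y_{m'}$ in weakly increasing order.
\end{quote}
Let $(a,b)$ be the resulting pair. We write $\Supp_p$ for the set of $(\xi,\eta;\lambda,\nu)$ satisfying \eqref{eq:parity} and
\begin{equation}\label{eq:supp}
b_i<a_i\quad(i\le p),\qquad b_j>a_j\quad(j>p).
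\end{equation}
For such parameters, break any ties among the $b_m$ by an arbitrary small real perturbation. Let $Z$ be the reduced affine variety of tuples $(z_1,\dots,z_N)$ of vectors in $\C^N$ such that
\begin{equation}\label{eq:Z}
\begin{gathered}
z_m\in e_m+\Span\{e_l: l\sim m,\ b_l\text{ lies strictly between }a_m\text{ and }b_m\},\\
z_i\cdot z_j=0\qquad(i\le p<j).
\end{gathered}
\end{equation}
The dot is the standard bilinear form. For a variety $Y$, let $\CH(Y)$ be its total Chow group with complex coefficients, and put $\crk(Y):=\dim\CH(Y)$.

\begin{thmalph}\label{thm:A}
The following conditions on $(\xi,\eta;\lambda,\nu)$ are equivalent.
\begin{enumerate}
\item[(i)] $\Diff_p\neq\{0\}$.
\item[(ii)] $1\le\dim\Diff_p\le\binom np$.
\item[(iii)] $(\xi,\eta;\lambda,\nu)\in\Supp_p$.
\end{enumerate}
When they hold, we have
\[
\dim\Diff_p=\crk(Z),
\]
and this number is one if and only if $Z$ is smooth.
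\end{thmalph}

In particular, the embeddings $\iota_0$ and $\iota_n$ are multiplicity-free for every $n$. Proposition \ref{prop:construct} constructs a non-zero DSBO at every point of $\Supp_p$, and so gives a generator whenever the dimension is one. We do not give formulas for a basis in the remaining cases.

\subsection{The largest multiplicity}

The bound in Theorem \ref{thm:A} is sharp, and equality is an interlacing condition.

\begin{thmalph}\label{thm:B}
Let $0<p<n$. Then $\dim\Diff_p=\binom np$ if and only if \eqref{eq:parity} holds, there is only one class, and
\begin{equation}\label{eq:interlace}
a_{p+1}<b_1<a_{p+2}<b_2<\dots<a_N<b_{N-p}<a_1<b_{N-p+1}<\dots<a_p<b_N .
\end{equation}
\end{thmalph}

\begin{coralph}\label{cor:C}
Let $\xi=0$, $\lambda=0$, $\nu=(n-1,n-3,\dots,1-n)$ and $\eta\equiv\nu\bmod 2$. Then $\dim\Diff_p=\binom np$ for every $p$, and
\[
\dim\Hom_{G'_n}(I(\xi,\lambda),J(\eta,\nu))\ge 2^n .
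\]
\end{coralph}

\subsection{The cases $p=1$ and $p=n-1$}

Let $p=1$, and consider only the indices in the class of $1$. Call $b_1$ \emph{active}. Proceeding in increasing order of the values, call $b_j$ $(j>1)$ active if the interval $(a_j,b_j)$ contains an active value. Put $\tau_0:=a_1$ and
\[
\tau_{s+1}:=\max\{a_j: j>1,\ b_j>\tau_s,\ (a_j,\tau_s)\text{ contains an active value}\},
\]
stopping when the set is empty.

\begin{thmalph}\label{thm:D}
For $(\xi,\eta;\lambda,\nu)\in\Supp_1$, we have $\dim\Diff_1=\#\{s:\tau_s>b_1\}$.
\end{thmalph}

Taking the inverse transpose and reversing the coordinates exchanges $p$ and $n-p$. Thus Theorem \ref{thm:D} also covers $p=n-1$, and all four embeddings for $(GL(4,\R),GL(3,\R))$ are described by elementary rules.

\subsection{Relation to other work}

Kobayashi \cite[Sect.\ 5.3]{Ko} found the branching law of generic Verma modules for $\gl_{n+1}\downarrow\gl_n$. Ditlevsen--Labriet \cite{DL} classified and constructed the DSBOs for all $n$ when $\lambda_i-\lambda_j\notin\Z$ for $i\neq j$. They also observed that the full space of symmetry breaking operators can have dimension at least $n+1$, which Corollary \ref{cor:C} raises to $2^n$. Over $p$-adic fields, multiplicities growing linearly in $n$ appear in \cite{Qa}. For $n=2$, the papers \cite{DL,DKP} give explicit formulas for all DSBOs.

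\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
 & $n$ & Parameters & Largest $\dim\Diff_p$\\ \hline
\cite{DL} & any & generic & $1$\\ \hline
\cite{DL,DKP} & $2$ & all & $1$ or $2$\\ \hline
This paper & any & all & $\binom np$\\ \hline
\end{tabular}
\end{center}

We use category $\cO$ in place of the F-system, and several ingredients have known sources. Lemma \ref{lem:exchange} applies Enright completion \cite{En} and twisting functors \cite{AS}. Lemma \ref{lem:augment} imitates the standard passage between corank one and equal rank branching problems (see, e.g., \cite{Ch}). Proposition \ref{prop:chow} was suggested by Koszul self-duality \cite{BG}, and we derive it from theorems of Soergel \cite{So}. The varieties in \eqref{eq:X} are defined by inclusions, as in \cite{GR}.

\subsection{Organization of the paper}

Section \ref{sec:verma} translates Problem \ref{prob} into a question on Verma modules. Section \ref{sec:proj} replaces the restricted Verma module by a quotient of the big projective module. Section \ref{sec:chow} expresses homomorphisms into such quotients by Chow groups. Theorems \ref{thm:A} and \ref{thm:B} and Corollary \ref{cor:C} are proved in Section \ref{sec:proofs}, and Theorem \ref{thm:D} in Section \ref{sec:p1}.

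\medskip
\noindent\textbf{Notation}: $\N=\{0,1,\dots\}$ and $\N_+=\{1,2,\dots\}$. Standard facts on category $\cO$ are taken from \cite{Hu}, and those on Chow groups from \cite{Fu}.

\section{Branching laws of Verma modules}\label{sec:verma}

This section fixes the algebraic setting and constructs singular vectors. Since the rank will have to be raised by one, we work with an arbitrary $r\ge p$.

\subsection{Notation}

Let $\g=\gl(r+1,\C)$, with rows and columns labelled in the order
\[
1,\dots,p,\;0,\;p+1,\dots,r,
\]
and let $\g'=\Span\{E_{lm}:l,m\ge1\}$. Let $\bb$, $\n_-$ (resp.\ $\bb'$, $\n'_-$) be the upper triangular and strictly lower triangular subalgebras of $\g$ (resp.\ $\g'$).

Verma modules are labelled by their highest weight plus $\rho$. For $x,y\in\C^r$ and $c\in\C$, let $M(x;c)$ be the Verma module of $\g$ with label $(x_1,\dots,x_p,c,x_{p+1},\dots,x_r)$. Let $M(y)$ be the Verma module of $\g'$ with label $y$, and $L(y)$ its simple quotient. Put
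\[
S(x,y;c):=\Hom_{\g'}(M(y),M(x;c)).
\]
We regard this as a space of singular vectors. We always assume $y_m-x_m\in\frac12+\Z$, and we define classes as in Section \ref{sec:sorted}.

The duality theorem of Kobayashi--Pevzner \cite{KP} identifies $\Diff_p$ with the space of $\g'$-singular vectors of weight $-\nu$ in the Verma module of highest weight $-\lambda$ on which the group $\{\pm1\}^n$ acts by $\eta$. Here $\{\pm1\}^{n+1}$ acts on the highest weight vector by $\xi$. The weight of a vector determines the action of $\{\pm1\}^n$ on it. Hence \eqref{eq:parity} is necessary for $\Diff_p\neq\{0\}$, and under \eqref{eq:parity} we have
\begin{equation}\label{eq:duality}
\Diff_p\simeq S(x^\circ,y^\circ;x_{p+1}).
\end{equation}
In this formula $x,y$ are as in \eqref{eq:xy}, and ${}^\circ$ deletes the $(p+1)$-st entry.

\subsection{Verma flags}

Let $W\subset\mathfrak S_r$ be the group of permutations preserving each class. For $w,w'\in Wy$, write $w\le w'$ if $M(w)\subset M(w')$. By the BGG theorem, this order is generated by the following step down: exchange two entries $w_m>w_{m'}$ with $m<m'$ and $m\sim m'$. Put
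\begin{align*}
\Lambda(x)&:=\{w\in\C^r: x_i-w_i\in\tfrac12+\N\ (i\le p),\ \ w_j-x_j\in\tfrac12+\N\ (j>p)\},\\
\Omega(x,y)&:=\Lambda(x)\cap Wy.
\end{align*}

\begin{lemma}[cf.\ \cite{Ko}]\label{lem:flag}
The $\g'$-module $M(x;c)$ has an exhaustive increasing filtration whose subquotients are the $M(w)$, $w\in\Lambda(x)$, each occurring once. Its direct summand $M(x;c)_y$ with the generalized central character of $M(y)$ has a finite Verma flag indexed by $\Omega(x,y)$.
\end{lemma}

\begin{proof}
Let $v$ be the highest weight vector, and put $M_k:=U(\g')U_k(\g)v$. By the PBW theorem,
\[
M_k/M_{k-1}\simeq U(\g')\otimes_{U(\bb')}\big(S^k(\g/(\g'+\bb))\otimes\C v\big).
\]
The space $\g/(\g'+\bb)$ has the basis $E_{0i}$ $(i\le p)$, $E_{j0}$ $(j>p)$, with weights $-\varepsilon_i$ and $\varepsilon_j$. This gives the first assertion. The second follows because $\Lambda(x)\cap\mathfrak S_ry\subset Wy$.
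\end{proof}

\subsection{Construction of DSBOs}

Let $\mathcal C$ be the Casimir element of $\g'$, normalized to act on $M(w)$ by $w\cdot w$. Put $\delta:=(r,\dots,2,1)$ and $\gamma_w(t):=(w+t\delta)\cdot(w+t\delta)$. Let $v_t$ be the highest weight vector of $M(x+t\delta;c)$. For $w\in\Lambda(x)$, define $D_w(t)\in U(\n_-)[t]$ by
\[
D_w(t)v_t=\prod_{w'}\big(\mathcal C-\gamma_{w'}(t)\big)\prod_{i\le p}E_{0i}^{x_i-w_i-1/2}\prod_{j>p}E_{j0}^{w_j-x_j-1/2}\,v_t .
\]
Here $w'$ runs over the finitely many elements of $\Lambda(x)$ such that $w'-w$ is a non-empty sum of positive roots.

\begin{proposition}\label{prop:construct}
We have $S(x,y;c)\neq\{0\}$ if and only if $y\le w$ for some $w\in\Omega(x,y)$. For such $w$, let $D_w$ be the lowest non-zero coefficient of $D_w(t)$, and let $D'\in U(\n'_-)$ give the embedding $M(y)\subset M(w)$. Then $D'D_wv_0$ is a non-zero element of $S(x,y;c)$.
\end{proposition}

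\begin{proof}
Necessity follows from Lemma \ref{lem:flag}. For generic $t$, we have $\gamma_w(t)\neq\gamma_{w'}(t)$ for all $w'$ in the product. By Lemma \ref{lem:flag}, $D_w(t)v_t$ is then an eigenvector of $\mathcal C$ with eigenvalue $\gamma_w(t)$, and its image in the subquotient $M(w+t\delta)$ is non-zero. This eigenvalue occurs in no higher weight space, so the vector is singular. Dividing by a power of $t$ and setting $t=0$ shows that $D_wv_0$ is singular. Finally, $D'D_w\neq0$ since $U(\n_-)$ is a domain.
\end{proof}

Under \eqref{eq:duality}, this vector corresponds to the right derivative $dR(D'D_w)$ followed by restriction to $G'_p$.

\section{Reduction to the big projective module}\label{sec:proj}

The goal of this section is Corollary \ref{cor:reduction}. We first justify the sorting step, then the insertion of the large entry.

\subsection{Step 1: Sorting}

\begin{lemma}\label{lem:exchange}
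Let $s=(m\ m+1)$ with $1\le m<r$ and $m\neq p$.
\begin{enumerate}
\item If $x_m-x_{m+1}\in\N_+$, then $\dim S(x,y;c)=\dim S(sx,y^-;c)$, where $y^-\in\{y,sy\}$ satisfies $y^-_m\le y^-_{m+1}$.
\item If $x_m-x_{m+1}\notin\Z$, then $\dim S(x,y;c)=\dim S(sx,sy;c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $e=E_{m,m+1}$ and $f=E_{m+1,m}$. They generate the $\fsl_2$ of a root that is simple for both $\g$ and $\g'$.

(1) Put $y^+:=sy^-$ and $d:=y^-_{m+1}-y^-_m\in\N$. The quotient $M(x;c)/M(sx;c)$ is $\fsl_2$-integrable, so it has no non-zero vector of weight $-d-1$ killed by $e$. Hence $S(sx,y^-;c)=S(x,y^-;c)$. It remains to show, for $d>0$, that the injection
\[
f^d\colon S(x,y^+;c)\longrightarrow S(x,y^-;c)
\]
is onto.

As an $\fsl_2$-module, $M(x;c)$ is a direct sum of tensor products of finite-dimensional modules with a dominant Verma module. It is therefore a direct sum of indecomposable projectives. In each of these, a vector of weight $-d-1$ killed by $e$ is $f^d$ times a vector killed by $e$. So any $v'\in S(x,y^-;c)$ equals $f^dv$ for a weight vector $v$ with $ev=0$.

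Let $\mathfrak u$ be the span of the positive root vectors of $\g'$ other than $e$. It is stable under $\operatorname{ad}f$, so it kills every $f^kv'$. For $A\in\mathfrak u$ and large $k$, we get
\[
f^kAv=Af^kv+k[f,A]f^{k-1}v=0.
\]
Thus $Av=0$, and $v\in S(x,y^+;c)$.

(2) Consider weight modules $M$ over $\g$ or $\g'$ on which $e$ is locally nilpotent and $[e,f]$ has no integral eigenvalue. They are direct sums of simple Verma modules over $\fsl_2$. Let $T_sM$ be $M[f^{-1}]/M$, twisted by the permutation matrix of $s$. The functor $T_s$ is exact and faithful, and it commutes with restriction to $\g'$.

Suppose that $M$ is a Verma module with highest weight vector $v$. The class of $f^{-1}v$ is a highest weight vector of $T_sM$. It generates $T_sM$, because $ef^{-k}v$ is a non-zero multiple of $f^{-k-1}v$ for $k\ge1$. Comparing characters gives $T_sM(x;c)\simeq M(sx;c)$ and $T_sM(y)\simeq M(sy)$. Hence $\dim S(x,y;c)\le\dim S(sx,sy;c)$, and equality follows by symmetry.
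\end{proof}

A sorting step is a composite of moves (2) that make $m$ and $m'$ adjacent, one move (1), and the inverse moves (2). So it preserves $\dim S(x,y;c)$.

\subsection{Step 2: Inserting the large entry}

\begin{lemma}\label{lem:augment}
Let $x,y\in\C^N$ be as in \eqref{eq:xy}, and put $c:=x_{p+1}$ and $c_\infty:=c+L$. Then
\[
\dim S(x^\circ,y^\circ;c)=\dim S(x,y;c_\infty).
\]
\end{lemma}

\begin{proof}
A vector in $S((x^\circ,c_\infty),(y^\circ,c_\infty+\frac12);c)$ has the same last weight coordinate as the highest weight vector. Vectors with this property are killed by the positive root vectors of the last column, and they form a copy of $M(x^\circ;c)$, up to twisting by a character. So this space is isomorphic to $S(x^\circ,y^\circ;c)$.

Let $x^\dagger$ be $x$ with its $(p+1)$-st entry replaced by $c_\infty$. Moving that entry to the last place by Lemma \ref{lem:exchange} carries the large entry $c_\infty+\frac12$ along. Hence $\dim S(x^\circ,y^\circ;c)=\dim S(x^\dagger,y;c)$.

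Since $L\in\N_+$, we have $M(x^\dagger;c)\subset M(x;c_\infty)$. The set $\Omega^\dagger:=\Omega(x^\dagger,y)$ consists of those elements of $\Omega:=\Omega(x,y)$ whose large entry is in place $p+1$. In the other elements of $\Omega$, the large entry is further to the right. Going up in the order can only move the large entry to the left. Therefore, if $w\in\Omega^\dagger\cup\{y\}$ and $w\le w'\in\Omega$, then $w'\in\Omega^\dagger$.

It follows that $M(x;c_\infty)_y$ has a submodule $M_0$ with Verma flag $\Omega^\dagger$, whose quotient has Verma flag $\Omega\setminus\Omega^\dagger$. No $M(w)$ with $w\in\Omega^\dagger\cup\{y\}$ maps non-trivially to this quotient. Thus $M(x^\dagger;c)_y\subset M_0$, with equality by characters, and every map $M(y)\to M(x;c_\infty)$ lands in $M_0$. So $S(x,y;c_\infty)=S(x^\dagger,y;c)$.
\end{proof}

\subsection{Step 3: Identifying the module}

Let $y_{\min}$ be the least, that is, antidominant, element of $Wy$. Let $\cP$ be the projective cover of $L(y_{\min})$. It has a Verma flag in which each $M(w)$, $w\in Wy$, occurs once. For a lower subset $\Omega\subset Wy$, let $\cP_\Omega$ be the largest quotient of $\cP$ whose composition factors are all of the form $L(w)$ with $w\in\Omega$. It has a Verma flag indexed by $\Omega$.

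\begin{proposition}\label{prop:proj}
Suppose that no sorting step applies to $x$, and that $x_i-c\notin\N_+$ for all $i\le p$. Then $\Omega=\Omega(x,y)$ is a lower subset of $Wy$, and $M(x;c)_y\simeq\cP_\Omega$.
\end{proposition}

\begin{proof}
Let $w\in\Omega$, and let $m<m'$ be in one class with $w_m>w_{m'}$. If $m'\le p$, then $w_{m'}<w_m<x_m\le x_{m'}$. If $p<m$, then $x_m\le x_{m'}<w_{m'}<w_m$. If $m\le p<m'$, then $x_{m'}<w_{m'}<w_m<x_m$. In each case, exchanging the two entries stays in $\Omega$. So $\Omega$ is a lower subset.

We claim that $L(y_{\min})$ is the only possible simple quotient of $M(x;c)_y$. Suppose that $L(w)$ is a quotient with $w\neq y_{\min}$. Then $w_m>w_{m'}$ for some consecutive members $m<m'$ of a class.

Whenever the functor $T_s$ in the proof of Lemma \ref{lem:exchange} is defined, $T_sL(w)$ is a non-zero quotient of both $M(sx;c)$ and $M(sw)$. So $L(sw)$ is a quotient of $M(sx;c)$, and $sx$ still satisfies the hypotheses. Using these moves, we may assume $m'=m+1$. (If $m\le p<m'$, move $m$ to $p$ and $m'$ to $p+1$.)

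Now $f=E_{m+1,m}$ is locally nilpotent on $L(w)$, and $L(w)$ embeds in the dual Verma module $M(x;c)^\vee$. The vectors of $M(x;c)^\vee$ killed by a power of $f$ thus form a non-zero $\g$-submodule. It contains the simple socle $\mathcal L$ of $M(x;c)^\vee$. So $f$ is locally nilpotent on $\mathcal L$, and the weights of $\mathcal L$ are stable under $s=(m\ m+1)$.

If $m\neq p$, this forces $x_m-x_{m+1}\in\N_+$, contrary to the hypothesis. If $m=p$, let $\mu$ be the highest weight of $\mathcal L$. As $x_p-c\notin\N_+$, every $\mu-k(\varepsilon_p-\varepsilon_0)$ with $k\in\N$ is a weight of $\mathcal L$. Then so is $s\mu+k(\varepsilon_0-\varepsilon_{p+1})$, which is impossible for large $k$. This proves the claim.

The module $L(y_{\min})$ is a dual Verma module. Hence $\dim\Hom(M(x;c)_y,L(y_{\min}))$ is the multiplicity of $M(y_{\min})$ in the Verma flag, which is at most one. So $M(x;c)_y$ is a quotient of $\cP$. Its composition factors are indexed by elements of $\Omega$, so it is a quotient of $\cP_\Omega$. The two modules have the same character.
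\end{proof}

Combining \eqref{eq:duality} with the three steps, we obtain the following.

\begin{corollary}\label{cor:reduction}
Assume \eqref{eq:parity}. For the sorted pair $(a,b)$, the set $\Omega(a,b)$ is a lower subset of $Wb$, and
\[
\dim\Diff_p=\dim\Hom_{\gl(N,\C)}(M(b),\cP_{\Omega(a,b)}).
\]
\end{corollary}

\section{Singular vectors and Chow groups}\label{sec:chow}

In this section we compute $\Hom(M(y),\cP_\Omega)$ for an arbitrary lower subset $\Omega\subset Wy$.

Let $H=\prod_\kappa GL(\C^\kappa)$, where $\kappa$ runs over the classes. Its Weyl group is $W$. Let $B$ and $B^-$ be its upper and lower triangular subgroups, and $\cB=H/B$. We identify $\Omega$ with $\{w\in W: wy_{\min}\in\Omega\}$, a lower set in the Bruhat order. Put
\[
X:=\bigcup_{w\in\Omega}BwB/B,\qquad C^u:=B^-uB/B\quad(u\in W).
\]

\begin{proposition}\label{prop:chow}
For $u\in W$, we have $\Hom(M(uy_{\min}),\cP_\Omega)^*\simeq\CH(X\cap C^u)$.
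\end{proposition}

\subsection{Results of Soergel}

By \cite[Thm.\ 11]{So} (see also \cite[\S13.13]{Hu}), the block of $M(y)$ is equivalent to an integral block for the Lie algebra of $H$ with the same stabilizer in $W$, compatibly with the labelling of Verma modules. So we may work in the latter.

We may also assume that the block is regular. Indeed, translation out of the walls is exact and sends $\cP$ to the big projective module of the regular block. It sends $M(w)$ to a module with a Verma flag indexed by the preimage of $w$ in $W$. Thus it sends $\cP_\Omega$ to the module of the same name. Its adjoint sends the Verma module labelled by $u$ to $M(uy_{\min})$.

Write $\Delta_w:=M(wy_{\min})$, and let $w_0$ be the longest element, so that $\Delta_{w_0}$ is projective. For a simple reflection $s$, let $\theta_s$ be the wall-crossing functor. It is exact and preserves projectives. If $ws<w$, then $\theta_s\Delta_{ws}\simeq\theta_s\Delta_w$, and there is an exact sequence
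\begin{equation}\label{eq:wall}
0\to\Delta_w\to\theta_s\Delta_w\to\Delta_{ws}\to0.
\end{equation}

\begin{fact}[\cite{So}]\label{fact}
Let $R:=H^*(\cB,\C)$ and $\VV:=\Hom(\cP,-)$.
\begin{enumerate}
\item We have $\End(\cP)\simeq R$. The functor $\VV$ to $R$-modules is fully faithful on projectives, and $\VV\theta_s\simeq R\otimes_{R^s}\VV$.
\item If $\mathcal F,\mathcal G$ are direct sums of shifted intersection complexes of Schubert varieties, then $\bigoplus_k\Hom(\mathcal F,\mathcal G[k])\simeq\Hom_R(H^*(\mathcal F),H^*(\mathcal G))$.
\end{enumerate}
\end{fact}

For a word $(s_1,\dots,s_l)$, put $Q:=\theta_{s_l}\cdots\theta_{s_1}\Delta_{w_0}$. Let $Y$ be the Bott--Samelson variety of sequences $(F^0,\dots,F^l)$ in $\cB$ such that $F^0=w_0B$ and $F^{k-1},F^k$ are equal or in relative position $s_k$. Let $\pi\colon Y\to\cB$ be given by $F^l$. By Fact \ref{fact}(1), $\VV Q\simeq H^*(Y)$. By \eqref{eq:wall}, the multiplicity of $\Delta_w$ in $Q$ is the number of torus fixed points of $Y$ above $wB$.

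For $w\in W$, we write $Q_w,Y_w,\pi_w$ when the word is a chosen reduced word for $w_0w$. Then $\pi_w(Y_w)=\overline{C^w}$. The module $Q_w$ is a sum of projective covers of modules $\Delta_{w'}$ with $w'\ge w$, and $w'=w$ occurs.

\subsection{Proof of Proposition \ref{prop:chow}}

\emph{Step 1.} Since $R$ satisfies Poincar\'e duality, $\Hom(Q,\cP)=\Hom_R(\VV Q,R)$ is dual to $\VV Q$, naturally in $Q$. So $\Hom(Q,\cP_\Omega)^*$ is a subspace of $H^*(Y)$. We show that the cycle class map gives
\begin{equation}\label{eq:BS}
\CH(\pi^{-1}X)\xrightarrow{\ \sim\ }\Hom(Q,\cP_\Omega)^* .
\end{equation}

Choose a generic cocharacter whose attracting cells in $\cB$ are the $B$-orbits. Then $\pi^{-1}X$ is a closed union of Bia{\l}ynicki-Birula cells of $Y$, one for each fixed point above $\Omega$. Hence $\CH(\pi^{-1}X)$ embeds in $H^*(Y)$ and has dimension
\[
\sum_{w\in\Omega}(Q:\Delta_w)=\sum_{w\in\Omega}\dim\Hom(Q,\Delta_w)=\dim\Hom(Q,\cP_\Omega).
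\]
So it suffices to prove one inclusion.

The kernel of $\cP\to\cP_\Omega$ is the sum of the images of all maps $Q_w\to\cP$ with $w\notin\Omega$. Thus $\Hom(Q,\cP_\Omega)^*$ contains every class that is killed by all $R$-linear maps $h\colon H^*(Y)\to H^*(Y_w)$ with $w\notin\Omega$. By the decomposition theorem and Fact \ref{fact}(2), such an $h$ comes from morphisms $\pi_*\C\to\pi_{w*}\C[k]$. Their targets are supported on $\overline{C^w}$, so $h$ factors through restriction to $\pi^{-1}(\overline{C^w})$. As $\overline{C^w}\cap X=\emptyset$, the map $h$ kills the classes of cycles in $\pi^{-1}X$. This proves \eqref{eq:BS}.

\smallskip
\emph{Step 2.} Take $Q=Q_u$ and $Y=Y_u$. The divisor $Y^{(k)}:=\{F^{k-1}=F^k\}$ is the Bott--Samelson variety of the word with $s_k$ omitted. Let $Q^{(k)}$ be the corresponding projective. By Fact \ref{fact}(1), the Gysin maps $H^*(Y^{(k)})\to H^*(Y)$ define maps $Q^{(k)}\to Q$. We show that they form an exact sequence
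\begin{equation}\label{eq:pres}
\bigoplus_kQ^{(k)}\to Q\to\Delta_u\to0 .
\end{equation}

Let $\cB\to\cB_s$ be the $\mathbb P^1$-fibration of type $s$. The Gysin map of the diagonal in $\cB\times_{\cB_s}\cB$ is a bimodule map $R\to R\otimes_{R^s}R$. It defines a natural transformation $\epsilon_s\colon\mathrm{id}\to\theta_s$ on projectives, hence on the whole block. By base change, $Q^{(k)}\to Q$ is obtained by inserting $\epsilon_{s_k}$ in the $k$-th place.

The map $\epsilon_s$ is non-zero on $\Delta_{w_0}$. It is injective there, because the target has a Verma flag. By naturality, it is injective on each $\Delta_w\subset\Delta_{w_0}$. If $ws<w$, then $\Hom(\Delta_w,\Delta_{ws})=0$, so by \eqref{eq:wall} the cokernel of $\epsilon_s$ on $\Delta_w$ is $\Delta_{ws}$. Now \eqref{eq:pres} follows by induction on the length of the word.

\smallskip
\emph{Step 3.} Apply $\Hom(-,\cP_\Omega)^*$ to \eqref{eq:pres} and use \eqref{eq:BS}. We obtain an exact sequence
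\[
\bigoplus_k\CH(Y^{(k)}\cap\pi^{-1}X)\to\CH(\pi^{-1}X)\to\Hom(\Delta_u,\cP_\Omega)^*\to0,
\]
whose first map is push-forward. Since $\pi$ maps $Y\setminus\bigcup_kY^{(k)}$ isomorphically onto $C^u$, the localization sequence identifies the cokernel with $\CH(X\cap C^u)$.\qed

\section{Proofs of Theorems \ref{thm:A} and \ref{thm:B}}\label{sec:proofs}

We now apply Proposition \ref{prop:chow} to $\Omega=\Omega(a,b)$. If \eqref{eq:supp} fails, then $L(b)$ is not a composition factor of $\cP_\Omega$, so $\Diff_p=\{0\}$ by Corollary \ref{cor:reduction}. We therefore assume \eqref{eq:supp}.

Both $X$ and $Z$ are products over the classes. In the block for $H$, the modules $\Delta_u$ and $\cP_\Omega$ are outer tensor products over the classes, so $\dim\Diff_p$ is the product of the corresponding dimensions. In Sections \ref{sec:chart} and \ref{sec:strata} we fix one class. We renumber it as $\{1,\dots,N\}$ and write $p$ for the number of its members that were at most $p$.

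\subsection{The variety $Z$}\label{sec:chart}

Put $k_m:=\#\{l:b_l<a_m\}$ and $V_m:=\Span\{e_1,\dots,e_m\}$. As $a$ is sorted, $k_1\le\dots\le k_p$ and $k_{p+1}\le\dots\le k_N$. A permutation $w$ lies in $\Omega$ if and only if $w^{-1}(i)\le k_i$ for $i\le p$ and $w^{-1}(j)>k_j$ for $j>p$. Hence
\begin{equation}\label{eq:X}
X=\{F_\bullet: V_i\subset F_{k_i}\ (i\le p),\quad F_{k_j}\subset V_{j-1}\ (j>p)\},
\end{equation}
since both sides are $B$-stable and have the same torus fixed points. Equivalent conditions are $e_i\in F_{k_i}$ for all $i\le p$ and $F_{k_j}\subset e_j^\perp$ for all $j>p$.

Define $u$ by $b_{u(1)}<\dots<b_{u(N)}$, with ties broken as in the definition of $Z$. Let $U:=uB^-B/B$, an open neighbourhood of $uB$. By \cite[Lem.\ A.4]{KL}, $X\cap U$ is the product of $X\cap C^u$ and an affine space.

\begin{lemma}\label{lem:chart}
The variety $X\cap U$ is the product of $Z$ and an affine space.
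\end{lemma}

\begin{proof}
A point of $U$ is uniquely $guB$, where $g_{mm}=1$ and $g_{lm}=0$ for $b_l<b_m$. Let $z_i$ $(i\le p)$ be the $i$-th column of $g^{-1}$, and let $z_j$ $(j>p)$ be the $j$-th row of $g$. The point lies in $X$ if and only if the first line of \eqref{eq:Z} holds. The second line follows from $gg^{-1}=1$.

Conversely, given a point of $Z$, we must choose the rows $g_i$ $(i\le p)$ so that $g_i\cdot z_{i'}=\delta_{ii'}$ for $i'\le p$. This is automatic if $b_{i'}\ge b_i$. The equations with $b_{i'}<b_i$ determine the $g_{ii'}$ recursively, as polynomials in the $z_m$ and the entries $g_{ij}$ with $j>p$ and $b_j<b_i$. The latter entries are free.
\end{proof}

\subsection{A stratification}\label{sec:strata}

For $K=\{\ell_1<\dots<\ell_p\}\subset\{1,\dots,N\}$ with complement $\{\ell'_1<\dots<\ell'_{N-p}\}$, put
\[
X_K:=\{F_\bullet\in X: F_k\cap V_p\neq F_{k-1}\cap V_p\iff k\in K\},\qquad U_K:=X_K\cap U .
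\]
Order the subsets $K$ componentwise. The closure of $X_K$ is contained in $\bigcup_{K'\le K}X_{K'}$. Below, $\overline{U_K}$ denotes the closure in $U$.

\begin{lemma}\label{lem:strata}
\begin{enumerate}
\item The set $X_K$ is non-empty if and only if $\ell_t\le k_t$ and $\ell'_t>k_{p+t}$ for all $t$. In that case it is irreducible, and
\[
\dim X_K=\mathrm{const}+\sum_{k\in K}h(k),\qquad h(k):=k-\#\{m:k_m<k\}.
\]
\item If $U_K\neq\emptyset$, then $\CH(U_K)$ is spanned by the fundamental class. Hence the classes $[\overline{U_K}]$ span $\CH(X\cap U)$.
\item Suppose that $k\ge1$ is none of the $k_m$, that $k+1\in K$ and that $k\notin K$. Let $K'$ be $K$ with $k+1$ replaced by $k$. If $U_{K'}\neq\emptyset$, then the classes of the non-empty strata in \textup{(2)} are linearly dependent.
\end{enumerate}
\end{lemma}

\begin{proof}
A flag $F_\bullet$ induces flags $F'_\bullet$ in $V_p$ and $F''_\bullet$ in $\C^N/V_p$. The flags with jump set $K$ form an affine bundle of rank $\sum_t(\ell_t-t)$ over the variety of pairs $(F'_\bullet,F''_\bullet)$. Put
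\[
\alpha(k):=\#\{i\le p:k_i<k\},\qquad\beta(k):=\#\{j>p:k_j<k\}.
\]
On this bundle, the conditions in \eqref{eq:X} read
\[
V_{\alpha(\ell_t)}\subset F'_{t-1},\qquad F''_t\subset V_{p+\beta(\ell'_t)}/V_p\qquad\text{for all }t .
\]
Choose $F'_\bullet$ from the top down and $F''_\bullet$ from the bottom up. We see that $X_K$ is an affine bundle over a tower of projective bundles with fibre dimensions $t-1-\alpha(\ell_t)$ and $\beta(\ell'_t)-t$. It is empty exactly when one of these numbers is negative. This gives (1).

It also shows that the Chow ring of $X_K$ is generated by the first Chern classes of the line bundles $F_k/F_{k-1}$. These bundles are trivial on $U$, and restriction to an open subset is surjective on Chow groups. This gives (2).

For (3), replacing $F_k$ by another subspace between $F_{k-1}$ and $F_{k+1}$ preserves $X$ and moves a point of $X_{K'}$ into $X_K$. So $U_{K'}\subset\overline{U_K}$, with codimension one by (1).

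Expand $e_1\wedge\dots\wedge e_p$ in the basis given by the columns of the matrix $gu$ in the proof of Lemma \ref{lem:chart}. The coefficient indexed by $K$ is a regular function on $U$. It has no zero on $U_K$ and vanishes on every $U_{K''}$ with $K''<K$. Its divisor on $\overline{U_K}$ is therefore a positive multiple of $[\overline{U_{K'}}]$ plus a cycle on the closed set $\bigcup_{K''<K,\,K''\neq K'}U_{K''}$. By (2), the latter cycle is equivalent to a combination of these $[\overline{U_{K''}}]$. This is a non-trivial relation.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}

Corollary \ref{cor:reduction}, Proposition \ref{prop:chow} and Lemma \ref{lem:chart} give $\dim\Diff_p=\crk(Z)$ on $\Supp_p$. This number is positive, as $(e_1,\dots,e_N)\in Z$.

For a class $\kappa$, let $p_\kappa$ be the number of its members that are at most $p$. Let $n_\kappa$ be the number of its members that do not carry the large entry. In this class all $k_m$ are at most $n_\kappa$, so $X_K\neq\emptyset$ forces $K\subset\{1,\dots,n_\kappa\}$. Lemma \ref{lem:strata}(2) yields
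\begin{equation}\label{eq:bound}
\dim\Diff_p\le\prod_\kappa\binom{n_\kappa}{p_\kappa}\le\binom np .
\end{equation}
Thus (i)--(iii) are equivalent.

For the last assertion we may again consider one class. A one-parameter subgroup contracts $X\cap C^u$ to $uB$. So $Z$ is smooth if and only if $X$ is smooth at $uB$. In that case $X\cap C^u$ is an affine space, and $\crk(Z)=1$.

Suppose that $X$ is singular at $uB$. If two irreducible components pass through $uB$, they give independent classes in $\CH(X\cap U)$. Otherwise $uB$ lies on exactly one component, a Schubert variety. Let $u'\ge u$ be maximal among the singular fixed points of this component. Restriction $\Hom(\Delta_{u'},\cP_\Omega)\to\Hom(\Delta_u,\cP_\Omega)$ is injective, because a non-zero map from a Verma module to a module with a Verma flag is injective. So $\crk(Z)\ge\crk(X\cap C^{u'})$.

By the theorem of Manivel \cite{Ma} and Cortez \cite{Co} on generic singularities of Schubert varieties, $X\cap C^{u'}$ is the affine cone over a variety $\Sigma$ that is either a Segre product of two projective spaces of positive dimension, or a smooth quadric of positive even dimension. The Chow group of the cone maps onto the quotient of $\CH(\Sigma)$ by the multiples of the hyperplane class. In both cases this quotient has dimension at least two.\qed

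\subsection{Proofs of Theorem \ref{thm:B} and Corollary \ref{cor:C}}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Put $q:=n-p$. For a single class, \eqref{eq:interlace} says that
\begin{equation}\label{eq:k}
u=1,\qquad k_i=q+i\quad(i\le p),\qquad k_{p+t}=t-1\quad(1\le t\le q+1).
\end{equation}
Assume \eqref{eq:k}, which implies \eqref{eq:supp}. By Lemma \ref{lem:strata}(1), $X_K\neq\emptyset$ for every $p$-subset $K$ of $\{1,\dots,n\}$. These strata have equal dimension, since $h=0$ on $\{1,\dots,n\}$. Their closures are $B$-stable and so contain the point $uB=B$. Thus $X\cap U$ has $\binom np$ irreducible components, and equality holds in \eqref{eq:bound}.

Conversely, assume equality in \eqref{eq:bound}. As $0<p<n$, only one class has $n_\kappa>0$, and this class has $n$ or $n+1$ members. For this class, every $U_K$ with $K\subset\{1,\dots,n\}$ is non-empty, and the $[\overline{U_K}]$ are independent.

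By Lemma \ref{lem:strata}(3), each of $1,\dots,n-1$ is among the $k_m$. Lemma \ref{lem:strata}(1) for $K=\{q+1,\dots,n\}$ gives $k_i\ge q+i$ for $i\le p$, and $k_{p+1}=0$. So the $k_m$ take all the values $0,\dots,n$. Hence the class has $n+1$ members, the $b_m$ are distinct, and the $k_m$ are as in \eqref{eq:k}.

It remains to prove $u=1$. Each $U_K$ is stable under the torus, so its closure contains $uB$. For $m\le p$, take $K=\{1,\dots,m\}\cup\{q+m+1,\dots,n\}$. On $X_K$ we have
\[
V_m\subset F_{q+m}\cap V_p=F_m\cap V_p,
\]
so $F_m=V_m$. For $p<m\le n$, take $K=\{m-p+1,\dots,m\}$. On $X_K$ we have $F_m=F_{m-p}+V_p\subset V_m$, since $k_{m+1}=m-p$. Thus the flag $uB$ satisfies $F_m=V_m$ for all $m$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
Here $x=(\frac n2,\dots,-\frac n2)$ is decreasing and $y^\circ=(-\frac{n-1}2,\dots,\frac{n-1}2)$ is increasing. Begin the sorting by moving $x_{p+1}$ to the last place. The large entry moves with it, after which $y$ is increasing and never changes. So \eqref{eq:interlace} holds, and Theorems \ref{thm:A} and \ref{thm:B} give $\dim\Diff_p=\binom np$.

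Let $\sigma_p$ be the permutation matrix with $\sigma_p\iota_p\sigma_p^{-1}=\iota_n$. Composing with left translation by $\sigma_p^{-1}$ embeds $\Diff_p$ in $\Hom_{G'_n}(I(\xi,\lambda),J(\eta,\nu))$. An operator $D$ in the image is determined by the distribution $f\mapsto(Df)(1)$, which is supported at the flag defined by $\sigma_p$. These $n+1$ flags are distinct, so the sum of the images is direct.
\end{proof}

\begin{example}
Let $n=2$ and $p=1$. Under \eqref{eq:parity}, Theorem \ref{thm:B} says that the dimension is two exactly when there is one class and $x_3<y_1<x_2<y_3<x_1$. By \eqref{eq:xy}, this means that
\[
1\le\lambda_2-\nu_2\le\nu_1-\nu_2-1\le\min(\nu_1-\lambda_1,\lambda_3-\nu_2)
\]
is a chain of integers. This is the set $\Phi_{3,c}$ of \cite[Sect.\ 6.1]{DKP}. The variety $Z$ is then a pair of crossing lines.
\end{example}

\section{Proof of Theorem \ref{thm:D}}\label{sec:p1}

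In this last section we compute $\crk(Z)$ for $p=1$. The classes not containing $1$ contribute affine spaces to $Z$, so we discard them.

Let $A$ be the affine space of tuples $(z_j)_{j>1}$ satisfying the first line of \eqref{eq:Z}. Define polynomials on $A$ recursively by
\[
t_1:=1,\qquad t_j:=-\sum_{a_j<b_m<b_j}z_{jm}t_m\quad(j>1).
\]
Then $t_m\neq0$ if and only if $b_m$ is active. The equations $z_1\cdot z_j=0$ say that $z_1=(t_m)_m$. For an entry $\tau>b_1$ of $a$, put
\[
Z(\tau):=\{t_j=0\text{ for all }j\text{ with }b_j>\tau\}\subset A,
\]
so that $Z\simeq Z(\tau_0)$. We prove the following by descending induction on $s$, for those $s$ with $\tau_s>b_1$:
\begin{quote}
The cycle map from $\CH(Z(\tau_s))$ to Borel--Moore homology is injective, and $\crk(Z(\tau_s))=\#\{s'\ge s:\tau_{s'}>b_1\}$.
\end{quote}

Write $A=A'\times A''$, where $A'$ carries the $z_j$ with $b_j<\tau_s$. The $t_m$ with $b_m<\tau_s$ are functions on $A'$. The variety $Z(\tau_s)$ is cut out by the functions
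\[
f_j:=\sum_{a_j<b_m<\tau_s}z_{jm}t_m\qquad(b_j>\tau_s),
\]
which are linear in disjoint sets of coordinates of $A''$. Discard those that vanish identically, and collect the others into a map $f\colon A\to\C^d$. If $d=0$, then $\tau_{s+1}$ is undefined and $Z(\tau_s)=A$, so the assertion holds.

Otherwise, $\tau_{s+1}$ is the largest $a_j$ among the remaining $j$. Put
\[
\Gamma:=\{t_m=0\text{ for all }m\text{ with }\tau_{s+1}<b_m<\tau_s\}\subsetneq A'.
\]
Over $A'\setminus\Gamma$, the map $f$ is surjective on each fibre. So the part of $Z(\tau_s)$ above $A'\setminus\Gamma$ is a vector bundle, and its Chow group is spanned by the fundamental class. If $\tau_{s+1}<b_1$, then $\Gamma$ is empty and we are done.

Suppose that $\tau_{s+1}>b_1$. The part of $Z(\tau_s)$ above $\Gamma$ is $Z(\tau_{s+1})$. Pull back the generator of $H^{2d}(\C^d,\C^d\setminus\{0\})$ by $f$. Cap product with this class maps the long exact Borel--Moore sequence of $\Gamma\times A''\subset A$ to that of $Z(\tau_{s+1})\subset Z(\tau_s)$, up to signs. On the open parts it is the Thom isomorphism. On the closed parts it is zero, because the $f_j$ with $a_j=\tau_{s+1}$ vanishes on $\Gamma\times A''$.

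Hence the boundary maps of the second sequence vanish, and the Borel--Moore homology of $Z(\tau_{s+1})$ injects into that of $Z(\tau_s)$. With the induction hypothesis, this shows that
\[
0\to\CH(Z(\tau_{s+1}))\to\CH(Z(\tau_s))\to\C\to0
\]
is exact and that the cycle map of $Z(\tau_s)$ is injective. This completes the induction. The case $s=0$, together with Theorem \ref{thm:A}, gives Theorem \ref{thm:D}.\qed

\end{document}
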